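\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\oi}[2]{{]#1,#2[}}
\newcommand{\mean}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{trace}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Weak-type bow shocks from a Dirichlet problem in a strip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Short proofs are given for two recent theorems of Elling on irrotational flow onto blunt convex wedges: there are subsonic flows behind bow shocks of weak type at infinity, and all such flows are univalent. The construction uses no corner asymptotics, gives flows that are smooth at the nose, and allows the state at infinity to be sonic.
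\end{abstract}

\maketitle

\section{Introduction}

Let a uniform supersonic stream meet a symmetric wedge of half-angle $\theta_w$. If the wedge is sharp and $\theta_w$ is below a critical angle, the shock relations offer two straight attached shocks, one of weak and one of strong type \cite{CF}. If the tip is rounded, the shock stands off from the body as a \emph{bow shock}, and the two types can only describe its behaviour at infinity.

Much is known about attached shocks (see \cite{CCF} and its references). For blunt wedges, Bae and Xiang \cite{BX} constructed bow shocks of strong type at infinity when the incoming Mach number is large. Elling \cite{E} recently obtained the first ones of weak type, for every incoming Mach number and for wedges that are produced by the construction. He also showed that every subsonic flow of this kind is \emph{univalent}: no velocity occurs twice. His existence proof rests on corner exponents and Fredholm indices in weighted Sobolev spaces, and both of his proofs need a detailed study of level sets.

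In this article both theorems are proved by shorter arguments. Existence is reduced to one Dirichlet problem for Laplace's operator with a bounded nonlinearity, and univalence to one winding number. No result of \cite{E} is used. After fixing notation we state the theorems in section \ref{sec:main}, where we also outline the method and its sources.

\section{Equations}

We identify $\RR^2$ with $\CC$. Thus $a\cdot b=\Re(\bar ab)$, and $2\times2$ matrices are real-linear maps of $\CC$, with Frobenius norm $|\cdot|$. The symmetric trace-free matrices are exactly the \emph{antilinear} maps $a\mapsto\kappa\bar a$. They satisfy $|L|^2=-2\det L$.

Position is $z=x+\ii y$ and velocity is $u=qe^{\ii\theta}$. Fix $\gamma>1$ and an incoming state with density $\varrho_i>0$, sound speed $c_i>0$ and velocity $u_i=M_ic_i$, where $M_i>1$. Density $\varrho$ and sound speed $c$ are functions of $q^2$, through
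\[
 c^2=c_i^2(\varrho/\varrho_i)^{\gamma-1},\qquad \frac{q^2}2+\frac{c^2}{\gamma-1}=\frac{u_i^2}2+\frac{c_i^2}{\gamma-1}.
\]
The Mach number $M=q/c$ is less than $1$ exactly on a disk $q<q_1$. The mass flux $j=\varrho u$ has $\partial j/\partial u=\varrho A$ with $A=I-uu^T/c^2$, and $u\mapsto j$ is injective on $q\le q_1$. Steady irrotational flow is governed by $\operatorname{curl}u=0=\operatorname{div}j$, that is
\begin{equation}\label{eq:euler}
 Du=Du^T,\qquad \tr(A\,Du)=0 .
\end{equation}
The stream function, defined by $\nabla\psi=\ii j$, then solves $\tr(A\nabla^2\psi)=0$, which is elliptic for $q<q_1$. Upstream it is $\psi_i=\varrho_iu_iy$.

For $q<q_1$ put
\[
 \beta=\sqrt{1-M^2},\qquad B=A^{1/2}=I-\frac{uu^T}{c^2(1+\beta)} .
\]
This matrix is smooth in $u$, with eigenvalue $\beta$ along $u$ and eigenvalue $1$ along $\ii u$. We will use \eqref{eq:euler} in the equivalent form
\begin{equation}\label{eq:anti}
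 B\,Du\,B\ \text{ is antilinear.}
\end{equation}
In particular every subsonic flow satisfies
\begin{equation}\label{eq:dist}
 |Du|^2\le-2\beta^{-2}\det Du .
\end{equation}

\section{Shocks and solid boundaries}

At a wall $u$ must be tangential (slip condition). At a shock with downstream unit normal $n$, so that $\Re n>0$, and upward unit tangent $\tau=\ii n$, we require
\begin{equation}\label{eq:rh}
 (j-j_i)\cdot n=0,\qquad (u-u_i)\cdot\tau=0 .
\end{equation}
The shock is \emph{admissible} if $\varrho>\varrho_i$, which is automatic when $q\le q_1$. For admissible shocks \eqref{eq:rh} gives
\begin{equation}\label{eq:rh2}
 u\cdot n>0,\qquad n=\frac{u_i-u}{|u_i-u|},\qquad j-j_i=(\varrho-\varrho_i)(u\cdot\tau)\,\tau ,
\end{equation}
and $u\cdot\tau=u_i\cdot\tau$ has the sign of $\Im u$. In particular $n$ and $\tau$ are functions of $u$.

\section{Shock polars}

We need the following standard facts (see \cite{Epolar} and \cite[Theorem 1]{Esonic}).

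For each normal $n=e^{-\ii\mu}$ with $u_i\cdot n>c_i$ there is exactly one admissible solution $u$ of \eqref{eq:rh}, and for other normals there is none. The curve $\mu\mapsto u$ is smooth with $du/d\mu\ne0$, is symmetric about the real axis, and tends to $u_i$ at both ends. With $u_i$ added it is a Jordan curve, the \emph{shock polar}. Along its upper half $\mu\ge0$ the speed $q$ increases strictly. The angle $\theta$ increases strictly from $0$ to the \emph{critical angle} $\theta_c<\pi/2$, attained at a subsonic point, and then decreases strictly to $0$.

So the upper half consists of two graphs over $0\le\theta\le\theta_c$: the \emph{strong-type} branch $q=q_-(\theta)$ and the \emph{weak-type} branch $q=q_+(\theta)$. The function $q_+$ decreases, and it equals $q_1$ at the \emph{sonic angle} $\theta_1\in\oi0{\theta_c}$. We write $\Lambda$ for the open region inside the polar. Its upper half is $\{q_-<q<q_+\}$, and it lies to the right of the polar when $\mu$ increases.

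For $\theta_w\in\oi0{\theta_c}$ let $u_w=q_+(\theta_w)e^{\ii\theta_w}$, with mass flux $j_w$. Let $\Gamma_S$ be the arc of the polar from $\bar u_w$ to $u_w$ that avoids $u_i$, endpoints excluded.

\section{Main theorems}\label{sec:main}

\begin{definition}
A \emph{bow shock flow} with half-angle $\theta_w\in\oi0{\theta_c}$ consists of even functions $h^S<h^W$ in $C^\infty(\RR)$ with
\[
 h^W(0)=0,\qquad (h^W)''>0,\qquad (h^W)'(y)\to\cot\theta_w\quad(y\to+\infty),
\]
and a subsonic solution $u\in C^\infty(\overline\Omega)$ of \eqref{eq:euler} in $\Omega=\{h^S(y)<x<h^W(y)\}$. It must satisfy $u(\bar z)=\overline{u(z)}$, the slip condition on the wall $x=h^W(y)$, and \eqref{eq:rh} on the shock $x=h^S(y)$. The flow is \emph{weak-at-infinity} if $j\to j_w$ as $y\to+\infty$ in $\overline\Omega$. It is \emph{univalent} if $u$, or equivalently $\nabla\psi$, is injective on $\overline\Omega$.
\end{definition}

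\begin{theorem}\label{th:univalent}
Every weak-at-infinity bow shock flow is univalent.
\end{theorem}

\begin{theorem}\label{th:existence}
Let $\gamma>1$, $\varrho_i>0$, $c_i>0$, $M_i>1$ and $\theta_1\le\theta_w<\theta_c$. Then there are infinitely many walls $h^W$ of half-angle $\theta_w$, no two of them dilates of each other, that carry a univalent weak-at-infinity bow shock flow.
\end{theorem}

These are Theorems 1 and 2 of \cite{E}. The second is stated there for the half $y\ge0$, with $\psi$ only $C^1$ at the two ends of the axis segment.

\begin{remark}\label{rem:range}
The existence theorem is printed in \cite{E} for $0<\theta_w<\theta_c$, but its proof takes $u_w$ subsonic, which means $\theta_w>\theta_1$. For $\theta_w<\theta_1$ no such flow exists, so Theorem \ref{th:existence} covers every possible angle.

Indeed, if a subsonic flow has $j\to j_w$, then $u$ has a limit $u_*$ with $|u_*|\le q_1$ and mass flux $j_w$. Following the shock we see that $u_*$ is on the polar. By \eqref{eq:rh} the normals belonging to $u_*$ and to $u_w$ are both perpendicular to $j_w-j_i\neq0$, so they agree. Hence $u\to u_*=u_w$, and $\theta_w\ge\theta_1$.
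\end{remark}

For Theorem \ref{th:univalent}, note that $u$ reverses orientation by \eqref{eq:dist}. So the number of preimages of a velocity is a winding number, and this can be read off from the polar (section \ref{sec:count}).

For Theorem \ref{th:existence} we prescribe the set of velocities and look for the position $z$. The usual obstacles are the corners of that set and the need to show that the Jacobian of $z$ does not vanish. We parametrize the set by an infinite strip (section \ref{sec:strip}), which sends its corners to infinity. As unknown we take the \emph{logarithm} of the derivative of $z$, so that the Jacobian cannot vanish. The wall and the shock each prescribe a tangent direction, and this is a Dirichlet condition for the imaginary part of the logarithm (section \ref{sec:exist}). Conservation of mass then gives $y\to\infty$ at the upper end of the strip, and injectivity follows (section \ref{sec:inj}).

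Several ingredients are borrowed. Hodograph formulations with the polar as a fixed boundary go back to Frankl \cite{Fr}; see \cite{Hu} for a recent one. From \cite{E} we take the velocity domain bounded by a polar arc and a freely chosen wall curve, the use of mass conservation to exclude a bounded flow region, and the idea of checking injectivity along level curves of $y$. A logarithmic unknown on a model domain is Levi-Civita's device for free streamlines \cite{LC}, and obtaining the exponent from a fixed point theorem comes from the similarity principle of Bers and Vekua \cite{Bpa,V}. Isothermal hodograph coordinates and the quasiconformality of subsonic flow are classical \cite{B}.

\section{Counting preimages}\label{sec:count}

We use the following consequence of Sto\"ilow's factorization theorem \cite[section 5.5]{AIM}, according to which a quasiregular map is a holomorphic function of a homeomorphism.

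\begin{lemma}\label{lem:open}
Let $f$ be a locally Lipschitz map from a connected open subset of $\CC$ to $\CC$. If $|Df|^2\le-K\det Df$ almost everywhere, with $K$ locally bounded, then $f$ is constant or open.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:univalent}]
Wall and shock are oriented upward, so $\Omega$ is to the left of the wall and to the right of the shock. By Remark \ref{rem:range}, $u\to u_w$ as $y\to+\infty$.

1. \emph{The wall.} Normalize $\psi(0)=0$. Then $\psi=0$ on the wall and on the axis, and $\psi=\psi_i>0$ on the upper half of the shock. For large $y$ we have $\psi_x=-\Im j<0$, so $\psi\ge0$ there. The maximum principle gives $\psi>0$ in $\Omega\cap\{y>0\}$. By the Hopf lemma, on the upper half of the wall $u$ is a positive multiple of the unit tangent $e^{\ii\vartheta}$.

Since $(h^W)''>0$, the angle $\vartheta$ is a smooth parameter on the wall, decreasing from $\pi-\theta_w$ to $\theta_w$. So on the wall $u=Q(\vartheta)e^{\ii\vartheta}$, where $Q(\pi-\vartheta)=-Q(\vartheta)$ and $Q>0$ for $\vartheta<\pi/2$. Hence $u$ maps the wall injectively onto an arc $\Gamma_W$ that runs from $\bar u_w$ through $0$ to $u_w$. In particular $u$ is not constant, so it is open on $\Omega$ by \eqref{eq:dist} and Lemma \ref{lem:open}.

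2. \emph{The interior.} Let $a=qe^{\ii\theta}$ be a regular value of $u$ that lies neither on the polar nor on $\Gamma_W$, with $0<\theta<\pi$ and $\theta\ne\theta_w,\theta_c,\pi/2$. By Sard's theorem such points and their conjugates are dense.

At each preimage of $a$ we have $\det Du<0$. So the number $N(a)$ of preimages is the winding number about $a$ of the image of the clockwise boundary of $\Omega\cap\{|y|<Y\}$, for large $Y$. As $Y\to\infty$ the images of the two horizontal sides shrink to $u_w$ and $\bar u_w$. The image of the shock is a path from $\bar u_w$ to $u_w$ in the polar with $u_i$ removed, and it can be deformed there into $\Gamma_S$. Thus $N(a)$ is the winding number of $\Gamma_S$ followed by $\Gamma_W$ reversed. We count crossings with the ray from $a$ pointing away from $0$. Writing $[\,\cdot\,]$ for $1$ or $0$ according to whether a condition holds,
\[
 N(a)=\begin{cases}
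 [q<q_-(\theta)], & 0<\theta<\theta_w,\\
 [q<Q(\theta)]-[q_-(\theta)<q<q_+(\theta)], & \theta_w<\theta<\theta_c,\\
 [q<Q(\theta)], & \theta_c<\theta<\pi/2,\\
 0, & \pi/2<\theta<\pi .
 \end{cases}
\]
So $N\le1$ always. Since also $N\ge0$, we have $N=0$ in $\Lambda$ and $Q\ge q_+$ on $\oi{\theta_w}{\theta_c}$. By symmetry and openness,
\begin{equation}\label{eq:loop}
 u(\Omega)\cap\Lambda=\emptyset .
\end{equation}
Suppose distinct points $z_1\in\Omega$ and $z_2\in\overline\Omega$ had the same velocity. For disjoint open neighbourhoods $V_1\subset\Omega$ and $V_2$ of them, the open set $u(V_1)\cap u(V_2\cap\Omega)$ would be nonempty, contradicting $N\le1$. It remains to compare boundary points with each other.

3. \emph{The shock.} At a boundary point where the tangential derivative of $u$ is nonzero, \eqref{eq:dist} gives $\det Du<0$. Then $u$ maps a one-sided neighbourhood of the point onto a one-sided neighbourhood of its image, exchanging left and right. If the polar parameter $\mu$ had $d\mu/dy<0$ somewhere on the shock, this image would lie in $\Lambda$, against \eqref{eq:loop}. So $\mu$ is nondecreasing.

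If $u$ were constant on a piece of the shock, we could continue it by that constant to the upstream side. On a small disk the continuation would satisfy the hypotheses of Lemma \ref{lem:open} without being constant or open. So $\mu$ increases strictly, and $u$ maps the shock injectively onto $\Gamma_S$.

4. \emph{Wall and shock.} Suppose $a\in\Gamma_W\cap\Gamma_S$. We may assume $\Im a>0$, and then $\theta_w<\arg a\le\theta_c$. On the wall $\vartheta$ has nonzero derivative, so the observation in step 3 applies at the wall point with velocity $a$. It shows that $u(\Omega)$ contains all points near $a$ with $q<Q(\theta)$. Since $Q\ge q_+$, these include the points of $\Lambda$ near $a$, contradicting \eqref{eq:loop}.
\end{proof}

\section{Equations in a strip}\label{sec:strip}

We turn to Theorem \ref{th:existence}, whose proof does not depend on section \ref{sec:count}. We begin by choosing the signed speed $Q$ on the wall as a function of the inclination $\vartheta$ of the wall. Take any $Q\in C^\infty(\oi{\theta_w}{\pi-\theta_w})$ with
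\begin{gather*}
 Q(\pi-\vartheta)=-Q(\vartheta),\qquad Q'(\pi/2)<0,\qquad 0<Q<q_1\ \text{ on }\oi{\theta_w}{\pi/2},\\
 Q>q_+\ \text{ on }{]\theta_w,\theta_c]},\qquad Q(\vartheta)\to|u_w|\ \text{ as }\vartheta\searrow\theta_w .
\end{gather*}
This is possible because $q_+<q_1$ on ${]\theta_w,\theta_c]}$. The arc $\Gamma_W=\{Q(\vartheta)e^{\ii\vartheta}\}$ is smooth and regular, also at $0$, and it does not meet $\Gamma_S$. The two arcs and their endpoints bound a symmetric Jordan domain $D\subset\{\Re u>0\}$. All of $\overline D\setminus\{u_w,\bar u_w\}$ is subsonic. We also ask that
\begin{equation}\label{eq:thin}
 \iint_D\beta^{-9}<\infty .
\end{equation}
Near $u_w$ the domain is $\{\theta>\theta_w,\ q_+(\theta)<q<Q(\theta)\}$, so \eqref{eq:thin} holds if $Q-q_+$ tends to zero fast enough at $\theta_w$. For $\theta_w>\theta_1$ the condition is automatic, because $\beta$ is bounded below. The powers of $\beta$ in the estimates that follow matter only when $\theta_w=\theta_1$.

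Let $\Sigma=\{t=\xi+\ii\eta:\ 0<\eta<1\}$, and let $\overline\Sigma$ be its closure in $\CC$.

\begin{proposition}\label{prop:U}
There is a diffeomorphism $U:\overline\Sigma\to\overline D\setminus\{u_w,\bar u_w\}$ with the following properties.
\begin{enumerate}
\item[(i)] It maps the edge $\eta=0$ onto $\Gamma_W$ and the edge $\eta=1$ onto $\Gamma_S$.
\item[(ii)] $U(-\bar t)=\overline{U(t)}$, and $U\to u_w$ uniformly as $\xi\to+\infty$.
\item[(iii)] $B(U)\,DU$ is antilinear.
\item[(iv)] $\beta(U)^{-4}|DU|\in L^2(\Sigma)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\zeta(u)=E\bar u$, where $E=\exp\int_0^q(\beta-1)\,dq/q$ is smooth in $q^2$ for $q<q_1$. Since $B\,du=e^{\ii\theta}(\beta\,dq+\ii q\,d\theta)$, we have
\begin{equation}\label{eq:iso}
 d\zeta=E\,\overline{B\,du}.
\end{equation}
So $\zeta$ is an orientation-reversing homeomorphism of $\{q\le q_1\}$ onto a closed disk, and a diffeomorphism in the interior.

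The points $\bar u_w,0,u_w$ follow each other clockwise on $\partial D$. By the theorems of Riemann and Carath\'eodory \cite[chapter 2]{P} there is a unique conformal map $\chi:\Sigma\to\zeta(D)$ whose homeomorphic extension to the boundary takes $-\infty,0,+\infty$ to $\zeta(\bar u_w),0,\zeta(u_w)$. Uniqueness gives $\chi(-\bar t)=\overline{\chi(t)}$. The harmonic function $\Im\chi^{-1}$ equals $0$ and $1$ on the smooth arcs $\zeta(\Gamma_W)$ and $\zeta(\Gamma_S)$. So it is smooth up to these arcs, and its gradient there is nonzero by the Hopf lemma.

Hence $U=\zeta^{-1}\circ\chi$ is a diffeomorphism satisfying (i) and (ii), and (iii) follows from \eqref{eq:iso}. By (iii), $|DU|^2\le\beta^{-2}|B\,DU|^2=2\beta^{-1}|\det DU|$. A change of variables turns \eqref{eq:thin} into (iv).
\end{proof}

From now on every function of velocity, such as $B$, $\beta$, $\theta$, $j$ or $\tau$, is evaluated at $U(t)$. On the edge $\eta=0$ we define $\vartheta$ by $U=Q(\vartheta)e^{\ii\vartheta}$. It is smooth, with $\vartheta_\xi<0$.

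We look for the position $z(t)$ in the form
\begin{equation}\label{eq:ansatz}
 z_\xi=B(e^s),\qquad z_\eta=B(\ii e^s),\qquad s=\lambda+\ii\omega .
\end{equation}
The compatibility condition $z_{\xi\eta}=z_{\eta\xi}$ reads $B\big(e^s(s_\eta-\ii s_\xi)\big)=B_\xi(\ii e^s)-B_\eta(e^s)$. The real factor $e^\lambda$ cancels, leaving
\begin{equation}\label{eq:s}
 s_\xi+\ii s_\eta=g(t,\omega):=\ii e^{-\ii\omega}B^{-1}\big(B_\xi(\ii e^{\ii\omega})-B_\eta(e^{\ii\omega})\big).
\end{equation}
The function $g$ is smooth, and periodic in $\omega$. By Proposition \ref{prop:U}(ii) it satisfies $g(-\bar t,\pi-\omega)=-\overline{g(t,\omega)}$.

We want $z_\xi$ to point along $e^{\ii\vartheta}$ on the wall and along $\tau$ on the shock. As $e^{\ii\vartheta}$ is an eigenvector of $B$, we impose
\begin{equation}\label{eq:bc}
 \omega=\vartheta\quad\text{on }\eta=0,\qquad\qquad \omega=\theta+\arg\frac{B^{-1}\tau}{U}\quad\text{on }\eta=1 .
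\end{equation}
The last quotient has imaginary part $\Im(\tau/U)=U\cdot n/q^2>0$, and we take its argument in $\oi0\pi$. Both boundary values are then smooth and compatible with the symmetry
\begin{equation}\label{eq:sym}
 \lambda(-\bar t)=\lambda(t),\qquad \omega(-\bar t)=\pi-\omega(t).
\end{equation}

\begin{proposition}\label{prop:local}
Let $s\in C^\infty(\overline\Sigma)$ satisfy \eqref{eq:s}--\eqref{eq:sym}, and define $z$ by \eqref{eq:ansatz} and $z(0)=0$. Then $z(-\bar t)=\overline{z(t)}$, $\det Dz>0$ on $\overline\Sigma$, and $y_\xi>0$ on both edges. Locally $u=U\circ z^{-1}$ solves \eqref{eq:euler}, with the slip condition on the image of $\eta=0$ and the shock relations on the image of $\eta=1$.
\end{proposition}

\begin{proof}
The symmetry follows from \eqref{eq:sym}. We have $Dz=BR$, where $R$ is multiplication by $e^s$, so $\det Dz=\beta e^{2\lambda}>0$. The matrix $B\,Du\,B=(B\,DU)R^{-1}$ is antilinear, which is \eqref{eq:anti}.

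On $\eta=0$ the vector $z_\xi$ is a positive multiple of $e^{\ii\vartheta}$, so $U$ is tangential. On $\eta=1$ it is a positive multiple of $\tau$, and $U$ is the point of the polar belonging to this tangent. Both $e^{\ii\vartheta}$ and $\tau$ have positive imaginary part.
\end{proof}

\section{Existence in the strip}\label{sec:exist}

We first describe the data for large $\xi$. The letter $C$ denotes positive constants independent of $t$. Write $j-j_i=(a_1+\ii a_2)j$ with real $a_1,a_2$, which are smooth functions of the velocity near $u_w$. At $u_w$ both are positive, by \eqref{eq:rh2}. Fix $\xi_0\ge1$ so large that they lie between positive constants on $\Sigma_+=\Sigma\cap\{\xi>\xi_0\}$, and put
\begin{equation}\label{eq:m}
 m=\beta B^{-1}(j-j_i)=(a_1+\ii\beta a_2)\,j,\qquad \delta=\arg\frac mj=\arctan\frac{\beta a_2}{a_1}.
\end{equation}
Then $\delta\ge\beta/C$, and as $\xi\to\infty$ the angle $\delta$ tends uniformly to some $\delta_w$ with $0\le\delta_w<\pi/2$. On the edge $\eta=1$ the vector $m$ is a positive multiple of $B^{-1}\tau$. So for $\xi>\xi_0$ the conditions \eqref{eq:bc} say that $\omega=\theta$ on $\eta=0$ and $\omega=\theta+\delta$ on $\eta=1$.

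Since $\beta^2$ is smooth in $u$, we have $|\nabla\beta|\le C\beta^{-1}|DU|$. Also $|B^{-1}|\le C\beta^{-1}$. Hence Proposition \ref{prop:U}(iv) gives
\begin{equation}\label{eq:L2}
 \sup_\omega|g(\cdot,\omega)|\in L^2(\Sigma),\qquad \nabla\theta,\ \nabla\delta,\ \nabla(\beta^{-2})\in L^2(\Sigma_+).
\end{equation}

\begin{proposition}\label{prop:s}
Problem \eqref{eq:s}--\eqref{eq:sym} has a solution $s\in C^\infty(\overline\Sigma)$ such that
\begin{equation}\label{eq:grad}
 s_\xi-\delta\in L^2(\Sigma_+),\qquad s_\eta-\ii\delta\in L^2(\Sigma_+).
\end{equation}
\end{proposition}

\begin{proof}
With $g=g_1+\ii g_2$, equation \eqref{eq:s} is
\begin{equation}\label{eq:lambda}
 \lambda_\xi=\omega_\eta+g_1,\qquad \lambda_\eta=g_2-\omega_\xi .
\end{equation}
It can be solved for $\lambda$ exactly when
\begin{equation}\label{eq:dirichlet}
 \Delta\omega=\partial_\xi\big(g_2(t,\omega)\big)-\partial_\eta\big(g_1(t,\omega)\big).
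\end{equation}
Choose $\omega_*\in C^\infty(\overline\Sigma)$ with the boundary values \eqref{eq:bc} and the symmetry \eqref{eq:sym}, equal to $\theta+\eta\delta$ for large $\xi$. By \eqref{eq:L2},
\begin{equation}\label{eq:background}
 \nabla\omega_*-(0,\delta)\in L^2(\Sigma_+).
\end{equation}
As $\delta_\eta\in L^2(\Sigma_+)$ too, $\Delta\omega_*$ lies in $H^{-1}(\Sigma)$.

By Poincar\'e's inequality in the strip, $\Delta:H^1_0(\Sigma)\to H^{-1}(\Sigma)$ is an isomorphism. Let $H\subset H^1_0(\Sigma)$ be the closed subspace of functions odd in $\xi$. For $v\in H$ put
\[
 Tv=\Delta^{-1}\big(\partial_\xi g_2-\partial_\eta g_1-\Delta\omega_*\big),\qquad\text{where } g=g(t,\omega_*+v).
\]
By the symmetry of $g$ and by \eqref{eq:L2}, $T$ maps all of $H$ into a ball of $H$. If $v_k\to v$ weakly in $H$, then every subsequence has a further subsequence converging to $v$ almost everywhere. Dominated convergence, using \eqref{eq:L2}, gives $g(t,\omega_*+v_k)\to g(t,\omega_*+v)$ in $L^2(\Sigma)$, so $Tv_k\to Tv$ strongly. Thus $T$ is continuous and compact. By Schauder's theorem \cite[Corollary 11.2]{GT} it has a fixed point $v$, and $\omega=\omega_*+v$ solves \eqref{eq:dirichlet} and \eqref{eq:bc}.

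If $\omega\in H^k_{\rm loc}(\overline\Sigma)$ with $k\ge1$, then $g(t,\omega)\in H^k_{\rm loc}(\overline\Sigma)$, because $g$ is smooth and periodic in $\omega$. Regularity for the Dirichlet problem \cite[section 8.4]{GT} then gives $\omega\in H^{k+1}_{\rm loc}(\overline\Sigma)$. So $\omega$ is smooth. Now \eqref{eq:lambda} defines a smooth $\lambda$, even in $\xi$. Finally \eqref{eq:grad} follows from \eqref{eq:background}, \eqref{eq:lambda} and $\nabla v,g\in L^2$.
\end{proof}

\begin{proposition}\label{prop:growth}
There are $\xi_k\to\infty$ and real numbers $\ell_k\ge\xi_k^{3/4}/C$ such that
\[
 s(\xi_k+\ii\eta)=\ell_k+\ii(\theta_w+\eta\delta_w)+o(1)\qquad\text{uniformly in }\eta\in[0,1].
\]
\end{proposition}

\begin{proof}
Write $\mean f(\xi)=\int_0^1f\,d\eta$. For $f\in L^2(\Sigma_+)$ the Cauchy--Schwarz inequality gives $\int_{\xi_0}^\xi\mean{|f|}\le C\sqrt\xi$. So \eqref{eq:grad} and \eqref{eq:L2} imply
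\[
 \mean\lambda(\xi)\ge\int_{\xi_0}^\xi\mean\delta-C\sqrt\xi,\qquad \mean{\beta^{-2}}(\xi)\le C\sqrt\xi .
\]
By Jensen's inequality, $\mean\beta\ge\mean{\beta^{-2}}^{-1/2}\ge\xi^{-1/4}/C$. Since $\delta\ge\beta/C$, we get $\mean\lambda\ge\xi^{3/4}/C$ for large $\xi$.

The function $\mean{|s_\eta-\ii\delta|^2}$ is integrable in $\xi$, so it tends to zero along some sequence $\xi_k\to\infty$. Put $\ell_k=\mean\lambda(\xi_k)$. The claim follows by integrating in $\eta$, since $\delta\to\delta_w$ and $\omega(\xi_k)\to\theta_w$.
\end{proof}

\section{Injectivity}\label{sec:inj}

Let $s$ be the solution from Proposition \ref{prop:s}, and let $z=x+\ii y$ be the map from Proposition \ref{prop:local}. Since $\det Dz>0$, the function $y$ has no critical points.

\begin{proposition}\label{prop:proper}
As $\xi\to\pm\infty$, $y\to\pm\infty$ uniformly in $\eta$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:local} the form $d\psi=(\ii j)\cdot dz$ is closed. It defines $\psi$ on $\overline\Sigma$, with $\psi(0)=0$. On the segment $\xi=0$ both $j$ and $z$ are real, so $\psi=y=0$ there. The slip condition and the first shock relation then give $\psi=0$ on $\eta=0$ and $\psi=\varrho_iu_iy$ on $\eta=1$.

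For every vector $p$ we have $(\ii p)\cdot B(\ii e^s)=(\beta B^{-1}p)\cdot e^s$, as one checks in an eigenbasis of $B$. Taking $p=j$ and $p=j-j_i$ gives
\[
 \psi_\eta=j\cdot e^s,\qquad (\psi-\varrho_iu_iy)_\eta=m\cdot e^s .
\]
We integrate the first identity from the wall and the second from the shock:
\[
 \varrho_iu_i\,y(\xi+\ii\eta)=\int_0^\eta j\cdot e^s\,d\eta'+\int_\eta^1m\cdot e^s\,d\eta' .
\]
On the segment $\xi=\xi_k$ the arguments of $j$, $e^s$ and $m$ are $\theta_w$, $\theta_w+\eta'\delta_w$ and $\theta_w+\delta_w$, up to $o(1)$. We have $0\le\delta_w<\pi/2$, and $|j|$ and $|m|$ are bounded below by \eqref{eq:m}. So for large $k$ both integrands are at least $e^{\ell_k}/C$, and
\begin{equation}\label{eq:height}
 y\ge e^{\ell_k}/C\qquad\text{on }\xi=\xi_k .
\end{equation}
On the rectangle between two of these segments, $y$ has no interior minimum and increases along both edges. Its minimum is therefore taken on one of the two segments. This proves the claim for $\xi\to+\infty$, and $y$ is odd in $\xi$.
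\end{proof}

\begin{proof}[Proof of Theorem \ref{th:existence}]
1. On each edge $y_\xi>0$, and $y$ takes all real values. So $z$ maps the edges $\eta=0$ and $\eta=1$ onto graphs $x=h^W(y)$ and $x=h^S(y)$ of smooth even functions, with $h^W(0)=0$. Since $(h^W)'=\cot\vartheta$, where $\vartheta_\xi<0$ and $\vartheta\to\theta_w$, we have $(h^W)''>0$ and $(h^W)'\to\cot\theta_w$.

2. Each level set of $y$ in $\overline\Sigma$ is a one-dimensional manifold with exactly two boundary points, one on each edge. It is compact by Proposition \ref{prop:proper}. It has no closed component, since that would enclose an extremum of $y$. So it is a single arc joining the edges. Along this arc $dx\ne0$, because $Dz$ is invertible. As $z$ preserves orientation, $x$ decreases from the wall to the shock.

Hence $h^S<h^W$, and $z$ is a diffeomorphism of $\overline\Sigma$ onto $\overline\Omega$. By Proposition \ref{prop:local}, $u=U\circ z^{-1}$ is a bow shock flow. It is univalent because $U$ is injective. It is weak-at-infinity because $y\to+\infty$ forces $\xi\to+\infty$, and then $U\to u_w$.

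3. Dilations of this flow already give infinitely many walls. To get different shapes, suppose finitely many walls have been constructed. For $\theta_w<\theta<\pi/2$ let $F(\theta)$ be the sum of the heights at which they have inclination $\theta$. Choose $Q$ so close to $q_+$ near $\theta_w$ that, in addition to \eqref{eq:thin}, $F'(\theta)^2/\beta$ is integrable over $D$ near $u_w$.

As in Proposition \ref{prop:U}(iv), $f=F(\theta)$ then has $\nabla f\in L^2(\Sigma_+)$, for $\xi_0$ large. So $\mean f\le C\sqrt\xi$, and in Proposition \ref{prop:growth} we may also require $\mean{f_\eta^2}(\xi_k)\to0$. At the wall points $t=\xi_k$ we get $F(\vartheta)\le C\sqrt{\xi_k}$, and so $y/F(\vartheta)\to\infty$ by \eqref{eq:height}. On a dilate of one of the earlier walls this ratio would be bounded. So the new wall is not such a dilate, and induction completes the proof.
\end{proof}

\section*{Data availability statement}
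The results are theoretical and rely on no data.

\end{document}
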